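\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bz{\mathbb Z}
\newcommand\bq{\mathbb Q}
\newcommand\br{\mathbb R}
\newcommand\bc{\mathbb C}
\newcommand\mm{\mathfrak m}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Aut{Aut}

\title{Newton trees for ideals in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

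\begin{abstract}
Cassou-Nogu\`es and Veys computed the integral closure and the Hilbert-Samuel multiplicity of an arbitrary ideal in $\bc[[x,y]]$ from finitely many Newton polygons. We extend this to any number of variables, to any characteristic, and to singular rings. Finitely many Newton polyhedra cut out the integral closure, and their facets give the Rees valuations centred at the origin together with their degrees. The multiplicity is $n!$ times the sum of their covolumes, taken as finite parts in the sense of Hadamard. No non degeneracy condition is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $I$ a nonzero proper ideal of $R=k[[x_1,\dots,x_n]]$. Can one read from Newton polyhedra its integral closure $\overline I$, its Rees valuations and, if $I$ has finite codimension, its multiplicity $e(I)$?

For a monomial ideal the single polyhedron $\Delta(I)$ is enough:
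\begin{equation}\label{monomial}
\overline I=\{h\mid \Delta(h)\subset\Delta(I)\},\qquad e(I)=n!\,\vol\big(\br^n_{\ge0}\setminus\Delta(I)\big).
\end{equation}
These formulas hold precisely for the non degenerate ideals \cite{Ko,BFS,HNP}. For $\bc[[x,y]]$, Cassou-Nogu\`es and Veys \cite{CV} removed this restriction. They transform $I$ by finite sequences $\Sigma$ of Newton maps, show that the resulting Newton process characterizes $\overline I$, and prove that
\begin{equation}\label{CV}
e(I)=2\sum_\Sigma m(I_\Sigma),
\end{equation}
where $m(I_\Sigma)$ is the area under the Newton polygon of the transformed ideal. For plane curves see also \cite{Gw} and, in any characteristic, \cite{AC}.

When $n\ge3$, a face can degenerate along a variety of positive dimension, and there is no longer a finite set of roots at which to continue. Newton trees have been developed in higher dimension for quasi-ordinary hypersurfaces \cite{ACLM}. There are refinements of the Kouchnirenko--Bernstein bound for some degenerate systems, exact under further genericity conditions \cite{PS,Mo}. The multiplicity is also the covolume of a Newton--Okounkov region, whose construction involves all powers of $I$ \cite{Cu,KK}. We know of no analogue of \eqref{CV} for arbitrary ideals in three or more variables.

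In this article we give one, for every $n$ and in every characteristic. From generators of $I$ we build a finite tree. Each leaf $\Sigma$ is a substitution of fractional power series for the variables, and gives a Newton polyhedron $\Delta_\Sigma(I)\subset\br^n$. We prove in Theorems \ref{closure} and \ref{HS} that
\begin{gather}
\overline I=\{h\in R\mid \Delta_\Sigma(h)\subset\Delta_\Sigma(I)\text{ for all leaves }\Sigma\},\\
e(I)=n!\sum_\Sigma m\big(\Delta_\Sigma(I)\big)\quad\text{if $I$ has finite codimension.}\label{main}
\end{gather}
To define $m(\Delta)$, take the volume of the part of the box $\prod[-T_i,T_i]$ that lies outside $\Delta$. For $T_1\gg\dots\gg T_n\gg1$ this is a polynomial in the $T_i$, and $m(\Delta)$ is its constant term. Formula \eqref{main} contains the multiplicity formulas in \eqref{monomial} and \eqref{CV}. The same finite part, applied to facets, selects the Rees valuations centred at the origin and computes their degrees (Theorem \ref{Rees}). These three results hold in every complete Noetherian local domain with coefficient field $k$ (Theorem \ref{singular}). Mixed characteristic is not treated.

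Unlike those of \eqref{CV}, the terms of \eqref{main} can be negative. Proposition \ref{signs} shows that this cannot be repaired by extending the ordinary covolume in another way.

Our algorithm treats one variable at a time, as in Jung's method. The proof of \eqref{main} represents products of divisors by piecewise polynomial functions. This idea comes from toric geometry \cite{Br} and is much used in logarithmic intersection theory, see for example \cite{PRSS}. We combine it with Berkovich's tree of discs, which in dimension two is essentially the valuative tree of \cite{FJ}.

\medskip
Section 2 contains the algorithm, and Section 3 the properties of finite parts of volumes. In Section 4 we prove a Fubini theorem for intersection numbers and apply it along a Newton tree. Section 5 deduces the invariants of an ideal, and Section 6 deals with singular rings.

\section{Newton algorithm in $n$ variables}

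We write $R_i=k[[x_1,\dots,x_i]]$ and $K_i=k(x_1,\dots,x_i)$, and $\mm$ for the maximal ideal of $R=R_n$. Ideals are nonzero and proper. Valuations are real valued and trivial on $k$. For an ideal or a finite set $J$ we put $v(J)=\min_{h\in J}v(h)$.

\subsection{Newton polyhedra}
A \emph{cone} in $\br^i$ is a nonempty subset $C$ of $\br^i_{>0}$ defined by finitely many strict homogeneous linear inequalities over $\bq$. A \emph{subdivision} of $C$ is a finite family of disjoint subcones with dense union. A point is \emph{generic} if its coordinates are linearly independent over $\bq$. Let $C^\vee$ be the closed dual cone, and put
$$A_{C,N}=k\big[\big[\,y^a\mid a\in C^\vee\cap\tfrac1N\bz^i\,\big]\big],\qquad A_C=\bigcup_NA_{C,N}.$$
These are normal local domains. Each $r\in\overline C$ defines a valuation $v_r(f)=\min_{a\in\Supp f}\langle a,r\rangle$.

We will often use the following remark. Given finitely many nonzero elements of $\Frac A_C$, we can subdivide $C$ so that on each new cone they are monomials times units, and so that their values, which are then linear functions of $r$, are totally ordered and have constant sign. Those with positive value then lie in the maximal ideal.

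\begin{definition}
A \emph{chart} of length $i$ is a pair $\Sigma=(C,\sigma)$, where $C$ is a cone in $\br^i$ and $\sigma:R_i\to A_{C,N}$ is an injective local $k$-homomorphism for some $N$. We put $v_{\Sigma,r}=v_r\circ\sigma$. The \emph{Newton polyhedron} of an ideal $I\subset R_i$ in this chart is
$$\Delta_\Sigma(I)=\operatorname{conv}\Big(\bigcup_{f\in I}\Supp\sigma(f)\Big)+C^\vee .$$
We define $\Delta_\Sigma(h)$ for an element $h$ in the same way.
\end{definition}

Since $A_{C,N}$ is Noetherian, $\Delta_\Sigma(I)$ is a rational polyhedron. The minimum of $\langle\cdot,r\rangle$ on it is $v_{\Sigma,r}(I)$, for $r\in\overline C$.

A \emph{refinement} of $\Sigma$ is a family of charts $\Sigma_j=(C_j,\sigma_j)$ such that the $C_j$ subdivide $C$ and $v_{\Sigma_j,r}=v_{\Sigma,r}$ for $r\in C_j$. The next lemma produces refinements. In characteristic zero it is the Newton--Puiseux theorem in several variables \cite{McD,GP}.

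\begin{lemma}\label{split}
Let $A=A_{C,N}$ and $0\neq F\in A[X]$. There are a subdivision of $C$ and, for each of its cones $C'$, a local $k$-homomorphism $\theta:A\to A_{C',N'}$, such that $v_r\circ\theta=v_r$ for $r\in C'$ and $\theta(F)$ splits over $\Frac A_{C'}$. In characteristic zero one can take for $\theta$ the inclusion.
\end{lemma}

\begin{proof}
We use Gabber's local uniformization theorem \cite[VII, Theorem 1.1]{ILO}. Let $Y$ be an integral excellent Noetherian scheme and $Z$ a proper closed subset. The theorem gives a finite covering of $Y$, for the alteration topology, by dominant generically finite morphisms of finite type $X_t\to Y$, such that $X_t$ is regular and integral and the inverse image of $Z$ is the support of a strict normal crossings divisor. Such a covering is dominated by a Zariski covering of a proper alteration \cite[II, Theorem 3.2.1]{ILO}. Hence every valuation centred on $Y$ has an extension centred on some $X_t$.

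We may assume $i=\dim C\ge1$. Let $Y$ be the normalization of $\Spec A$ in a splitting field of $F$, and $Z$ the zero set of a monomial with exponent interior to $C^\vee$. For generic $r\in C$, let $\xi\in X_t$ be the centre of an extension of $v_r$. It lies over the closed point. Let $z_1,\dots,z_j$ be equations of the components of the divisor at $\xi$. Every $y^a$ with $a\in\frac1N\bz^i$ is a unit of $\mathcal O_\xi$ times a Laurent monomial $\prod z_l^{n_l}$. The values of the $y^a$ span a $\bq$-space of dimension $i$, so $j\ge i$. By the dimension inequality, $j=i=\dim\mathcal O_\xi$ and the residue field of $\xi$ is $k$. Thus only finitely many points $\xi$ occur, and $\widehat{\mathcal O}_\xi=k[[z_1,\dots,z_i]]$.

The map $a\mapsto(n_l)$ is invertible over $\bq$. Write its inverse as $a=\sum n_lb_l$. The cone $C_\xi=\{s\mid\langle b_l,s\rangle>0\text{ for all }l\}$ satisfies $r\in C_\xi\subset C$. The substitution $z_l\mapsto y^{b_l}$ gives a local homomorphism $\theta:A\to A'=A_{C_\xi,N'}$, for a suitable multiple $N'$ of $N$, such that $\theta(F)$ splits and $\theta(y^a)=u_ay^a$ with units $u_a$. The last property gives $v_s\circ\theta=v_s$ for generic $s\in C_\xi$, and then for all $s\in C_\xi$ by continuity. Now subdivide $C$ so that each cone lies in some $C_\xi$.

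In characteristic zero the unit group of $A'$ is divisible, so the homomorphism $a\mapsto u_a$ extends to $\frac1{N'}\bz^i$. Then $y^a\mapsto u_ay^a$ is an automorphism of $A'$ extending $\theta$, and we compose $\theta$ with its inverse.
\end{proof}

\subsection{Newton maps}
Let $\Sigma'=(C',\sigma')$ be a chart of length $i-1$. Let $c$ be in the maximal ideal of $A_{C'}$, and let $\alpha$ be a rational linear function, nonnegative on $C'$. The \emph{Newton map} $(c,\alpha)$ transforms $\Sigma'$ into the chart $\Sigma=(C,\sigma)$ given by
$$C=\{(r,s)\mid r\in C',\ s>\alpha(r)\},\qquad \sigma|_{R_{i-1}}=\sigma',\qquad \sigma(x_i)=c+y_i .$$
The map $\sigma$ is injective, because it factors as $R_{i-1}[[x_i]]\subset A_{C',N}[[x_i]]=A_{C',N}[[y_i]]\subset A_{C,N}$. If $f\in R_{i-1}[x_i]$ and $\sigma'(f)=f_0\prod_{c'}(x_i-c')$ over $\Frac A_{C'}$, then
\begin{equation}\label{value}
v_{\Sigma,(r,s)}(f)=v_r(f_0)+\sum_{c'}\min\{s,v_r(c-c')\}.
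\end{equation}

The series $c$ to be used are roots of iterated resultants.

\begin{definition}
Consider finite sets $\cF_i\subset R_{i-1}[x_i]\setminus\{0\}$, $1\le i\le n$, with $x_1,\dots,x_i\in\cF_i$. Let $F_i$ be the product of the elements of $\cF_i$. An \emph{$\cF_i$-monomial} is a unit of $R_i$ times a product of powers of elements of $\cF_i$. The sets $\cF_i$ form a \emph{tower} if, for $i\ge2$, the leading coefficients of the elements of $\cF_i$ and the nonzero coefficients of
\begin{equation}\label{res}
\Res_{x_i}\big(F_i(x_i),F_i(x_i+X)\big)\in R_{i-1}[X]
\end{equation}
are $\cF_{i-1}$-monomials. It is a tower \emph{for $I$} if $I$ is generated by $\cF_n$-monomials.
\end{definition}

The polynomial \eqref{res} is nonzero, and its roots are the differences of the roots of $F_i$.

\begin{definition}
Fix a tower and a chart $\Sigma'=(C',\sigma')$ of length $i-1$. Let $c_0=0,c_1,\dots,c_\kappa$ be distinct elements of the maximal ideal of $A_{C'}$ such that
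\begin{enumerate}
\item $\sigma'(F_i)$ splits over $\Frac A_{C'}$, and each root either is in the list or has $v_r\le0$ for all $r\in C'$;
\item $\alpha_j(r)=\max_{l<j}v_r(c_j-c_l)$ is linear on $C'$, for $j\ge1$.
\end{enumerate}
Put $\alpha_0=0$. The charts $\Sigma_0,\dots,\Sigma_\kappa$ given by the Newton maps $(c_j,\alpha_j)$ form a \emph{Newton step} at $\Sigma'$.
\end{definition}

\subsection{Newton trees}

\begin{definition}
A \emph{Newton tree} of a tower is a finite rooted tree of charts. Its root is the chart of length $0$, its leaves have length $n$, and the children of each other vertex form either a refinement or a Newton step. A Newton tree of $I$ is a Newton tree of a tower for $I$.
\end{definition}

\begin{prop}\label{exist}
Any finitely many ideals of $R$ have a common Newton tree, after a linear change of coordinates. No change is needed if they are generated by polynomials, in particular if they have finite codimension.
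\end{prop}

\begin{proof}
For polynomial generators, let $\cF_n$ consist of the generators and the variables, and let $\cF_{i-1}$ consist of the required coefficients and $x_1,\dots,x_{i-1}$.

In general, after a linear change, the generators are units times Weierstrass polynomials in $x_n$. Take these polynomials together with $x_n$, and form \eqref{res}. Treat its nonzero coefficients in the same way, changing only $x_1,\dots,x_{n-1}$, and continue. At the end add $x_1,\dots,x_{i-1}$ to the $i$-th set. This multiplies \eqref{res} by a monomial, so we obtain a tower.

By Lemma \ref{split} and a further subdivision, every chart of length $i-1$ has a refinement on whose charts the distinct roots of $F_i$ of positive value, starting with $0$, define a Newton step. Doing this for $i=1,\dots,n$ gives the tree.
\end{proof}

In characteristic zero the refinements can be taken to be subdivisions. The leaves are then triangular substitutions $x_i=y_i+c_i(y_1,\dots,y_{i-1})$. In positive characteristic the refinements come from Gabber's theorem and are not explicit.

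\bigskip\noindent
{\bf Example 1.} Let $k=\bc$, $2\le p<q$, $g=x_2^p-x_1^p$ and
$$I=(x_3^p-g,\ x_1^q,\ x_2^q).$$
This ideal degenerates along a Fermat curve. A tower is given by $\cF_3=\{x_1,x_2,x_3,x_3^p-g\}$, $\cF_2=\{x_1,x_2,g\}$ and $\cF_1=\{x_1\}$. With $x_1=y_1$, $\gamma=v_{\Sigma,r}(g)$ and $\mu=v_{\Sigma,r}(\{x_1^q,x_2^q\})$, we use the following charts of length $2$.
$$\begin{array}{lllll}
\mathrm{(A)}&x_2=y_2,&r_2>r_1,&\gamma=pr_1,&\mu=qr_1;\\
\mathrm{(B)}&x_2=y_2,&r_2<r_1,&\gamma=pr_2,&\mu=qr_2;\\
\mathrm{(C}_\zeta)&x_2=\zeta y_1+y_2\ \ (\zeta^p=1),&r_2>r_1,&\gamma=(p-1)r_1+r_2,&\mu=qr_1.
\end{array}$$
Each has one child with $x_3=y_3$, $r_3>0$, and $p$ children with $x_3=g^{1/p}+y_3$, $r_3>\gamma/p$. On these two kinds of leaves, $v_{\Sigma,r}(I)$ is respectively
\begin{equation}\label{ex}
\min\{pr_3,\gamma,\mu\}\qquad\text{and}\qquad\min\{r_3+(1-\tfrac1p)\gamma,\ \mu\}.
\end{equation}

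\section{Volumes attached to a Newton polyhedron}

\subsection{Finite parts}
Let $B_T=\prod_{i=1}^n[-T_i,T_i]$. We say that $T$ is \emph{large} if $T_n$ and all ratios $T_i/T_{i+1}$ exceed a suitable constant.

Consider a polytope given by inequalities with fixed linear parts. Its volume, and the volumes of its facets, are piecewise polynomial functions of the constant terms, with respect to a finite hyperplane arrangement. A nonzero affine function of $T$ has constant sign for large $T$. Hence, if $Q$ is an $n$-dimensional polyhedron in $\br^n$ or a facet of one, the Euclidean volume $\vol_{\dim Q}(Q\cap B_T)$ is a polynomial in $T$ for large $T$. The meaning of ``large'' can be taken uniform when the constant terms defining $Q$ stay bounded.

\begin{definition}
We denote by $\vol^*(Q)$ the constant term of this polynomial. For an $n$-dimensional polyhedron $\Delta$ we put $m(\Delta)=-\vol^*(\Delta)$. Equivalently, $m(\Delta)$ is the constant term of $\vol(B_T\setminus\Delta)$.
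\end{definition}

\subsection{Computation from the support function}
For a polynomial $p(s)$, let $p[\lambda]$ be the value at $\lambda$ of the polynomial $(p(s)-p(0))/s$. Let $g$ be a piecewise polynomial function on $\br$ with finitely many pieces, not necessarily continuous. Let $g_{\lambda+}$ and $g_{\lambda-}$ be the polynomials that give $g$ just after and just before $\lambda$. We put
$$\Lambda g=\sum_{\lambda\in\br}(g_{\lambda+}-g_{\lambda-})[\lambda].$$
This is linear in $g$. Writing $s^+=\max\{s,0\}$, we have at once:
\begin{itemize}
\item[($\Lambda$1)] $\Lambda g=0$ if $g$ is a polynomial, or if $g$ is piecewise affine and constant near $+\infty$ and near $-\infty$;
\item[($\Lambda$2)] $\Lambda\big((s-\lambda)^+q(s)\big)=q(0)$ for every polynomial $q$.
\end{itemize}

Suppose that a function on $\br^i$ is polynomial on each chamber of a finite arrangement of rational linear hyperplanes. We ignore its values at nongeneric points. Applying $\Lambda$ in the last variable gives a function of the same kind on $\br^{i-1}$. If $g$ is polynomial on each cone of a subdivision of $C$, we extend it by zero and apply $\Lambda$ successively in $r_i,\dots,r_1$. We denote the resulting number by $\Lambda_C(g)$. It is additive under subdivisions of $C$.

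A \emph{$C$-polyhedron} is a polyhedron with rational facet normals and recession cone $C^\vee$. Its \emph{support function} is $r\mapsto\min_{a}\langle a,r\rangle$ on $\overline C$.

\begin{lemma}\label{volume}
Let $\Delta,\Delta'\subset\br^n$ be $C$-polyhedra with support functions $\varphi,\psi$. For each facet $F$ of $\Delta$ choose an inner normal $\rho_F$, and put $\delta_F=(n-1)!\,\vol^*(F)/\|\rho_F\|$. Then
\begin{align}
(-1)^{n-1}\Lambda_C(\varphi^n)&=n!\,m(\Delta),\label{vol1}\\
(-1)^{n-1}\Lambda_C(\psi\varphi^{n-1})&=\sum_F\psi(\rho_F)\,\delta_F.\label{vol2}
\end{align}
\end{lemma}

\begin{proof}
We prove $\Lambda_C(\varphi^n)=(-1)^nn!\vol^*(\Delta)$ by induction. For $n=0$ both sides are $1$. Let $C'$ be the projection of $C$ to $\br^{n-1}$. A nonempty slice $\Delta_t=\{a\mid(a,t)\in\Delta\}$ is a $C'$-polyhedron. Let $\varphi_t$ be its support function. Below, empty slices contribute $0$, and $\int^*$ is the constant term of $\int_{-T_n}^{T_n}$ as a polynomial in large $T_n$. By Fubini's theorem and the uniformity noted above,
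$$\vol^*(\Delta)=\int^*\vol^*(\Delta_t)\,dt.$$

Fix a generic $r\in C'$, and let $(\alpha,\beta)$ be the fibre of $C$ over $r$. On it, $g(s)=\varphi(r,s)=\min_t(\varphi_t(r)+ts)$ is concave and piecewise affine. Let $\lambda$ be a break point of $g$ or a finite end point, and let $b_-\ge b_+$ be the slopes to its left and right. We take $b_-=+\infty$ at $\alpha$ and $b_+=-\infty$ at $\beta$. By Legendre duality, the intervals $[b_+,b_-]$ tile the set of $t$ with $\Delta_t\ne\emptyset$, and $\varphi_t(r)=g(\lambda)-t\lambda$ on $[b_+,b_-]$. If $p$ is affine with slope $b$, then
$$p^n[\lambda]=n\int_0^b(p(\lambda)-t\lambda)^{n-1}dt.$$
Therefore
$$\Lambda\big(1_{(\alpha,\beta)}g^n\big)=-n\sum_\lambda\int_{b_+}^{b_-}(g(\lambda)-t\lambda)^{n-1}dt=-n\int^*\varphi_t(r)^{n-1}dt,$$
where in the middle term infinite bounds are replaced by $0$. On each cone of a suitable subdivision of $C'$, the $\lambda$ and $g(\lambda)$ are linear in $r$ and the slopes are constant. So $\Lambda_{C'}$ commutes with $\int^*$, and the induction hypothesis gives \eqref{vol1}.

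For $\varepsilon\ge0$, the polyhedron $\Delta+\varepsilon\Delta'$ is defined by $\langle a,\rho\rangle\ge\varphi(\rho)+\varepsilon\psi(\rho)$, where $\rho$ runs over the rays of the normal fan of $\Delta+\Delta'$. So $\vol((\Delta+\varepsilon\Delta')\cap B_T)$ is a polynomial in $(\varepsilon,T)$ for small $\varepsilon\ge 0$ and large $T$. Its derivative at $\varepsilon=0$ is $-\sum_F\psi(\rho_F)\vol_{n-1}(F\cap B_T)/\|\rho_F\|$. Take constant terms in $T$, and compare with the derivative of \eqref{vol1} for $\varphi+\varepsilon\psi$. This gives \eqref{vol2}.
\end{proof}

\begin{cor}\label{ordinary}
Let $a\in\br^n$ with $a_n=0$, and let $\Delta\subset a+C^\vee$ be a $C$-polyhedron with bounded complement in $a+C^\vee$. Then $m(\Delta)=\vol\big((a+C^\vee)\setminus\Delta\big)$.
\end{cor}

\begin{proof}
The right hand side is $m(\Delta)-m(a+C^\vee)$, and $m(a+C^\vee)=0$ by \eqref{vol1} and ($\Lambda$1).
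\end{proof}

\section{Intersection numbers on a Newton tree}

\subsection{Divisors as functions of valuations}
Let $K\supset k$ be a field. Let $\cL(K)$ be the smallest $\bq$-vector space of functions on the set of valuations of $K$ that contains the functions $v\mapsto v(h)$, $h\in K^*$, and is closed under minima. Its elements are the functions $\frac1N(v(J)-v(J'))$, with $J,J'$ finite nonempty subsets of $K^*$. Let $\cP^d(K)$ be the $\bq$-span of the products of $d$ elements of $\cL(K)$, and $\cP(K)=\bigoplus_d\cP^d(K)$. Since valuations extend to larger fields, $\cP(K)\subset\cP(L)$ for $K\subset L$.

Suppose that $K$ is finitely generated over $k$. For a $\bq$-Cartier divisor $D$ on a projective model of $K$, let $v(D)$ be the value of a local equation at the centre of $v$. The functions $v\mapsto v(D)$ are exactly the elements of $\cL(K)$. Indeed, a fractional ideal becomes invertible on its blow-up, and a Cartier divisor is a difference of very ample ones.

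\begin{lemma}\label{degree}
If $K$ is finitely generated of transcendence degree $d$, there is a linear form $\deg_K$ on $\cP^d(K)$ that sends $v(D_1)\cdots v(D_d)$ to the intersection number $(D_1\cdots D_d)$. For a finite extension $L$ we have $\deg_L=[L:K]\deg_K$ on $\cP^d(K)$.
\end{lemma}

\begin{proof}
Suppose that a homogeneous polynomial of degree $d$ in some divisors gives the zero function. We must show that its intersection number is zero. By de Jong's theorem \cite[Theorem 4.1]{dJ}, there is a smooth projective alteration on which these divisors are supported on a strict normal crossings divisor $\sum E_l$. By the projection formula we may work there, with a polynomial $G$ in the $E_l$.

If $\bigcap_{l\in U}E_l\neq\emptyset$, monomial valuations along a component of this intersection give arbitrary positive values to the $E_l$ with $l\in U$, and the value $0$ to the others. So no monomial of $G$ involves only indices in $U$. Thus every monomial of $G$ is a product of divisors with empty intersection, and has intersection number zero. The last assertion is again the projection formula.
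\end{proof}

\begin{lemma}\label{descent}
Let $\overline K$ be an algebraic closure of $K$. If $P\in\cP^d(\overline K)$ depends only on the restriction of the valuation to $K$, then $P\in\cP^d(K)$.
\end{lemma}

\begin{proof}
We may assume $d\ge1$. For some finite normal extension $L$, with $G=\Aut(L/K)$, the function $P$ is a linear combination of powers $\lambda^d$ with $\lambda\in\cL(L)$. By averaging, it suffices to treat $\sum_{g\in G}(g\lambda)^d$. This equals $\sum\lambda_j^d$, where $\lambda_1\le\lambda_2\le\cdots$ is the pointwise rearrangement of the $g\lambda$. The $\lambda_j$ lie in $\cL(L)$ and are invariant, so we may assume $d=1$.

Average again, using $\sum_gv(gJ)=v(\prod_ggJ)$. We are reduced to $v(J)$ with $J$ finite and stable under $G$. Some power $X^N+\sum a_lX^{N-l}$ of $\prod_{h\in J}(X-h)$ has coefficients in $K$. Its Newton polygon gives
\begin{equation}\label{slope}
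v(J)=\min_{a_l\ne0}v(a_l)/l,
\end{equation}
which belongs to $\cL(K)$.
\end{proof}

\begin{lemma}\label{span}
Let $E\supset k$ be algebraically closed. For $c\in E$ let $u_c$ be the function $v\mapsto v(x-c)$. Then $\cP(E(x))$ is spanned by the functions
$$q(u_c)\quad\text{and}\quad(u_c-\lambda)^+q(u_c),\qquad c\in E,\ \lambda\in\cL(E),\ q\in\cP(E)[u].$$
\end{lemma}

\begin{proof}
Polynomials over $E$ split. So any $P\in\cP(E(x))$ can be written as $G(u_0,\dots,u_\kappa)$ with $u_j=u_{c_j}$ and distinct $c_j$. Here $G$ is a polynomial in expressions formed from its arguments and from elements of $\cL(E)$ by linear combinations and minima. If $\kappa\ge1$, put
$$\rho_j=v(c_\kappa-c_j),\qquad\rho=\max_{j<\kappa}\rho_j,\qquad w=\max_{j<\kappa}\min\{u_j,\rho_j\}=\min\{u_\kappa,\rho\}.$$
Where $u_\kappa\le\rho$ we have $w=u_\kappa$. Elsewhere $w=\rho$ and $u_j=\rho_j$ for $j<\kappa$. Hence
$$P=G(u_0,\dots,u_{\kappa-1},w)+G(\rho_0,\dots,\rho_{\kappa-1},\max\{u_\kappa,\rho\})-G(\rho_0,\dots,\rho_{\kappa-1},\rho).$$
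By induction we may assume that a single function $u=u_c$ occurs.

Then $P$ is a polynomial in functions $g=\min_l(a_l+b_lu)$, with $a_l\in\cL(E)$ and rational numbers $b_0>b_1>\cdots$. The slope of $g$ in $u$ passes from at least $b_{j-1}$ to at most $b_j$ at
$$\lambda_j=\max_{l<j}\,\min_{l'\ge j}\frac{a_{l'}-a_l}{b_l-b_{l'}}\in\cL(E).$$
So $g=a_0+b_0u-\sum_{j\ge1}(b_{j-1}-b_j)(u-\lambda_j)^+$. Products are handled by the identity $(u-\lambda)^+(u-\lambda')^+=(u-\max\{\lambda,\lambda'\})^+(u-\min\{\lambda,\lambda'\})$.
\end{proof}

\subsection{Elimination of one variable}
Let $P\in\cP^d(K(x))$ and let $v$ be a valuation of $K$. Extend $v$ to a field $H$ over which the rational functions used to write $P$ split. Choose a finite nonempty set $Z\subset H$ containing their zeros and poles. For $c\in H$ and $s\in\br$, define a valuation on $H(x)$ by
$$v_{c,s}\Big(\sum h_j(x-c)^j\Big)=\min_j\,(v(h_j)+js).$$
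We have $v_{c,s}=v_{c',s}$ if and only if $v(c-c')\ge s$. Put
$$\pi P(v)=\Lambda\Big(s\mapsto\sum_{w\in\{v_{c,s}\mid c\in Z\}}P(w)\Big).$$
If we number $Z$ as $c_0,\dots,c_\kappa$, and put $\alpha_0=-\infty$ and $\alpha_j=\max_{l<j}v(c_j-c_l)$, then
\begin{equation}\label{push}
\pi P(v)=\sum_j\Lambda\big(s\mapsto 1_{s>\alpha_j}P(v_{c_j,s})\big).
\end{equation}
Appending a new element to $Z$ adds a term in which $P(v_{c_j,s})$ is constant for $s>\alpha_j$. This term is zero by ($\Lambda$1). So $\pi P(v)$ depends neither on $Z$ nor on the way $P$ is written. It does not depend on $H$, since the extensions of $v$ to a splitting field are conjugate.

\begin{theorem}\label{fubini}
Let $K$ be finitely generated over $k$ of transcendence degree $d-1$, and let $P\in\cP^d(K(x))$. Then $\pi P\in\cP^{d-1}(K)$ and
$$\deg_{K(x)}P=\deg_K\pi P .$$
\end{theorem}

\begin{proof}
Decompose $P$ over $\overline K$ by Lemma \ref{span}, keeping only terms of degree $d$. By ($\Lambda$1) and ($\Lambda$2),
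$$\pi\big(q(u_c)\big)=0,\qquad\pi\big((u_c-\lambda)^+q(u_c)\big)=q(0).$$
So $\pi P\in\cP^{d-1}(\overline K)$, and Lemma \ref{descent} gives the first assertion.

For the second, Lemma \ref{degree} allows us to replace $K$ by a finite extension over which the decomposition is defined, and then to treat each term separately. Since $u_c$ corresponds to a principal divisor, its multiples have intersection number zero. So we can replace $q(u_c)$ by $q(0)$. In a term of the first kind, $q(0)$ is a combination of products of $d$ divisors pulled back from dimension $d-1$, and its intersection number is zero.

For a term of the second kind, choose a morphism $X\to Y$ of normal projective models of $K(x)$ and $K$, such that $Y$ carries the divisors in $q(0)$ and $X$ carries a divisor $D$ with $v(D)=(u_c-\lambda)^+$. The generic fibre is $\mathbb P^1_K$. Since $\lambda$ vanishes on valuations trivial on $K$, the divisor $D$ restricts on this fibre to the point $x=c$. The projection formula gives $\deg_{K(x)}(v(D)q(0))=\deg_Kq(0)$.
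\end{proof}

\subsection{Summation over the leaves}
Call a valuation of $K_i$ \emph{centred} if it is positive on $x_1,\dots,x_i$. An $\mm$-primary ideal $J\subset R$ defines a subscheme of $\mathbb P^n$ supported at the origin. Let $D_J$ be the effective Cartier divisor it defines on its blow-up, and let $\varphi_J\in\cL(K_n)$ be the corresponding function. Thus $\varphi_J(v)=v(J\cap k[x])$ if $v$ is centred, and $\varphi_J(v)=0$ otherwise.

Fix a tower. A chart $\Sigma$ of length $i$ is \emph{$l$-free}, for $1\le l\le i$, if $v_{\Sigma,r}(f)$ does not depend on $r_l$ for any $f\in\cF_i$.

\begin{prop}\label{sum}
Let $P\in\cP^n(K_n)$ be a polynomial in finitely many functions $\varphi_J$. Assume that, for all $l$ and all $l$-free charts $\Sigma$ of length $n$, the polynomial pieces of $r\mapsto P(v_{\Sigma,r})$ have degree at most one in $r_l$. Then for every Newton tree of the tower,
$$\deg_{K_n} P=\sum_{\Sigma=(C,\sigma)\text{ leaf}}\Lambda_C\big(P(v_{\Sigma,r})\big).$$
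\end{prop}

\begin{proof}
Put $P_n=P$ and $P_{i-1}=\pi P_i\in\cP^{i-1}(K_{i-1})$. By Theorem \ref{fubini}, $P_0=\deg_{K_n} P$. We will show that the terms of \eqref{push} which the tree omits are zero.

\smallskip
\emph{Step 1.} By descending induction, $P_i$ vanishes on valuations that are not centred. Choose $M$ such that $x_1^M$ lies in all the ideals $J$. Let $\iota,\iota'$ be $k$-embeddings of $K_i$ in a valued field $(H,w)$ with
$$\iota x_1=\iota'x_1,\qquad w(\iota x_l)>0,\qquad w(\iota x_l-\iota'x_l)>Mw(\iota x_1)\quad(1\le l\le i).$$
We claim that $P_i(w\circ\iota)=P_i(w\circ\iota')$. For $i=n$ this holds because, for a polynomial $f$, the number $\min\{w(\iota f),Mw(\iota x_1)\}$ is unchanged when $\iota$ is replaced by $\iota'$.

Suppose that it holds for $i+1$. Take $H$ algebraically closed, and extend both embeddings to $K_{i+1}\to H(x)$ by $x_{i+1}\mapsto x$. Then $P_{i+1}(w_{c,s}\circ\iota)=P_{i+1}(w_{c,s}\circ\iota')$ for all $c$ and $s$. Indeed, this is the case $i+1$ if $w_{c,s}(x)>0$, and otherwise both sides vanish. The claim follows from the definition of $\pi$.

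Now let $i\ge2$, let $v$ be centred on $K_{i-1}$, and let $c$ be an element of positive value in a valued extension $H$. Apply the claim to $x_i\mapsto c+y$ and $x_i\mapsto c+y'$ in $H(y,y')$, with weights $s$ and $s'$ for $y$ and $y'$. We obtain that
\begin{equation}\label{constant}
P_i(v_{c,s})\text{ is independent of $s$ for }s>Mv(x_1).
\end{equation}

\smallskip
\emph{Step 2.} For a chart $\Sigma$ of length $i$ put $P_\Sigma(r)=P_i(v_{\Sigma,r})$. This function is continuous and piecewise polynomial. Consider the following statements.
\begin{itemize}
\item[(a$_i$)] If $\Sigma$ is an $l$-free chart of length $i$, the pieces of $P_\Sigma$ have degree at most one in $r_l$.
\item[(b$_i$)] If $\Sigma_0,\dots,\Sigma_\kappa$ is a Newton step at a chart $\Sigma'=(C',\sigma')$ of length $i-1$, then for generic $r\in C'$,
$$P_{\Sigma'}(r)=\sum_{j=0}^\kappa\Lambda\big(s\mapsto1_{s>\alpha_j(r)}P_{\Sigma_j}(r,s)\big).$$
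\end{itemize}
Statement (a$_n$) is our hypothesis. By (b$_i$), the sum of the numbers $\Lambda_C(P_\Sigma)$ is preserved by Newton steps. It is also preserved by refinements, and it equals $P_0$ at the root. So it suffices to prove (b$_i$) for all $i$, which we do by descending induction.

\smallskip
\emph{Step 3: (a$_i$) implies (b$_i$).} Let $G\in k[x_1,\dots,x_i]$ be the product of the numerators and denominators used to write $P_i$. Shrink $C'$ around the given generic point, and apply a homomorphism $\theta$ from Lemma \ref{split} to $\sigma'$, to the $c_j$ and to the roots of $F_i$. This changes neither side of (b$_i$). So we may assume that $\sigma'(G)$ splits. After shrinking again, all nonzero differences among the $c_j$ and the roots of $F_iG$ are monomials times units, with totally ordered values of constant sign.

Append the remaining roots of $G$ to the list $c_0,\dots,c_\kappa$, and compute $P_{\Sigma'}(r)$ by \eqref{push}. Since $P_i(v_{0,s})=0$ for $s\le0$, the first $\kappa+1$ terms are those of (b$_i$). Consider an appended root $c$, with its bound $\alpha$. If $v_r(c)\le0$, no $v_{c,s}$ is centred, and the term is zero.

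Otherwise $i\ge2$, we have $\alpha>0$, and the Newton map $(c,\alpha)$ defines a chart. Every root $c'$ of $F_i$ satisfies $v_r(c-c')\le\alpha(r)$, because it either precedes $c$ in the list or has value at most $0$. By \eqref{value} this chart is $i$-free. By (a$_i$), the function $P_i(v_{c,s})$ is piecewise affine in $s$ for $s>\alpha(r)$. By \eqref{constant} it is constant for large $s$. So the term is zero by ($\Lambda$1).

\smallskip
\emph{Step 4: (a$_i$) and (b$_i$) imply (a$_{i-1}$).} Let $\Sigma'$ be $l$-free of length $i-1\ge1$. We may replace it by a chart of a refinement. So assume that the roots of $F_i$ of positive value define a Newton step, and that $v_r(c-c')$ is linear for all distinct roots $c,c'$. At each $r$, this value is given by a slope of the Newton polygon of \eqref{res}. The nonzero coefficients of \eqref{res} are $\cF_{i-1}$-monomials, so their values do not depend on $r_l$. Hence the linear function $v_r(c-c')$ does not depend on $r_l$. The same holds for the values of the leading coefficients of the elements of $\cF_i$. Thus the $\alpha_j$ do not depend on $r_l$, and by \eqref{value} the charts $\Sigma_j$ are $l$-free.

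Fix $j$. After subdividing $C'$, the function $P_{\Sigma_j}$ has consecutive pieces $p_0,p_1,\dots$, separated by linear walls $s=\lambda_t(r)$ with $\alpha_j<\lambda_1<\lambda_2<\cdots$. By continuity, $p_t-p_{t-1}=(s-\lambda_t(r))\,q_t(r,s)$ for a polynomial $q_t$. By ($\Lambda$2), the $j$-th term of (b$_i$) is
$$p_0(r,\cdot)[\alpha_j(r)]+\sum_tq_t(r,0).$$
By (a$_i$), each $p_t$ has degree at most one in $r_l$. So the same is true of each $q_t$, and of the whole term. This proves (a$_{i-1}$).
\end{proof}

\section{Invariants of an ideal from its Newton tree}

In this section we fix an ideal $I\subset R$ and a Newton tree of $I$. The same tree is a Newton tree of each of the $\mm$-primary ideals
$$I_N=I+(x_1^N,\dots,x_n^N).$$

\subsection{Dicritical valuations and Rees valuations}
Let $\Sigma$ be a leaf and $F$ a facet of $\Delta_\Sigma(I)$, bounded or not. A rational inner normal $\rho_F$ gives a valuation $\nu_F=v_{\Sigma,\rho_F}$ on $R$. If $\nu_F(\mm)>0$, we scale $\rho_F$ so that the value group of $\nu_F$ on $\Frac R$ is $\bz$.

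\begin{definition}
Let $\nu$ be a valuation on $R$ with value group $\bz$, centred at $\mm$. We put $N_\nu=\nu(I)$ and
$$d_\nu=(n-1)!\sum_{\nu_F=\nu}\frac{\vol^*(F)}{\|\rho_F\|},$$
where the sum runs over the facets in all leaves. We call $\nu$ \emph{dicritical} if $d_\nu\ne0$. The finite set of pairs $(\nu,d_\nu)$ with $\nu$ dicritical is the \emph{Newton process} of $I$.
\end{definition}

If $\nu$ is a Rees valuation of $I$ centred at $\mm$, it corresponds to a projective prime divisor on the normalized blow-up of $I$. Its degree with respect to $\mathcal O(1)$ is a positive integer $d(I,\nu)$. For other $\nu$ put $d(I,\nu)=0$. The number $d(I,\nu)$ is determined by $\nu$ and the residues of the quotients $f/g$, where $f,g\in I$ and $\nu(g)=\nu(I)$. Indeed, it is nonzero exactly when these residues generate a field of transcendence degree $n-1$, and it is then the degree of the linear system that they span on the residue field of $\nu$.

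For $\mm$-primary ideals $I$ and $J$, the projection formula on a normal model and Ramanujam's formula \cite{Ra} give
\begin{equation}\label{classical}
\big(D_J\cdot(-D_I)^{n-1}\big)=\sum_\nu d(I,\nu)\,\nu(J),\qquad e(I)=(-1)^{n-1}(D_I^n).
\end{equation}

\begin{theorem}\label{Rees}
The dicritical valuations are exactly the Rees valuations of $I$ centred at $\mm$, and $d_\nu=d(I,\nu)$. In particular, the $d_\nu$ are nonnegative integers, and the Newton process does not depend on the tree.
\end{theorem}

\begin{proof}
First let $I$ be $\mm$-primary, and let $J$ be any $\mm$-primary ideal. The tree need not be a Newton tree of $J$. On an $l$-free chart, $v_{\Sigma,r}(I)$ does not depend on $r_l$, while $v_{\Sigma,r}(J)$ is piecewise linear. So Proposition \ref{sum} applies to $P=\varphi_J\varphi_I^{n-1}$, and gives
\begin{equation}\label{key}
\sum_\nu d(I,\nu)\,\nu(J)=(-1)^{n-1}\sum_{\Sigma\text{ leaf}}\Lambda_C\big(v_{\Sigma,r}(J)\,v_{\Sigma,r}(I)^{n-1}\big).
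\end{equation}
By \eqref{vol2} the right hand side is $\sum_\nu d_\nu\,\nu(J)$, since a facet with $\nu_F(\mm)=0$ has $\nu_F(J)=0$. Taking $J=(h)+\mm^N$ with $N$ large, we get
$$\sum_\nu\big(d_\nu-d(I,\nu)\big)\nu(h)=0$$
for all nonzero $h\in\mm$, and hence for all nonzero $h\in\Frac R$. The sum is finite. By the approximation theorem for inequivalent valuations, all its coefficients vanish.

For general $I$, fix $\nu$ and take $N$ with $N\nu(\mm)>\nu(I)$. Whenever $v_{\Sigma,\rho}=\nu$, the faces of $\Delta_\Sigma(I)$ and $\Delta_\Sigma(I_N)$ on which $\langle\cdot,\rho\rangle$ is minimal coincide. So $d_\nu$ is the same for $I$ and $I_N$. The residues that determine $d(I,\nu)$ and $d(I_N,\nu)$ are also the same. The result follows from the first case.
\end{proof}

\subsection{Integral closure}

\begin{theorem}\label{closure}
An element $h\in R$ is integral over $I$ if and only if $\Delta_\Sigma(h)\subset\Delta_\Sigma(I)$ for all leaves $\Sigma$. Consequently, two ideals have the same integral closure if and only if they have the same Newton polyhedra at the leaves of a common Newton tree.
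\end{theorem}

\begin{proof}
The inclusion means that $v_{\Sigma,r}(h)\ge v_{\Sigma,r}(I)$ for all $r\in\overline C$. This holds if $h\in\overline I$.

Conversely, assume the inclusions. Then $\Delta_\Sigma(h)\subset\Delta_\Sigma(I_N)$ for all $N$ and all leaves. By Theorem \ref{Rees}, every Rees valuation of $I_N$ is of the form $v_{\Sigma,\rho}$. Hence $h\in\overline{I_N}$ for all $N$. If $h\notin\overline I$, there would be a discrete valuation $\nu$ centred at $\mm$ with $\nu(h)<\nu(I)$ \cite[Theorem 6.8.3]{HS}. This is impossible, since $\nu(I_N)=\nu(I)$ for large $N$.
\end{proof}

In finite codimension the degrees alone suffice. For $n=2$ this is deduced in \cite{CV} from a theorem of Rees and Sharp \cite{RS}. In general we use the standard argument with mixed multiplicities.

\begin{cor}
Let $n\ge2$. Two ideals of finite codimension have the same Newton process if and only if they have the same integral closure.
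\end{cor}

\begin{proof}
The numbers $d(I,\nu)$ depend only on $\overline I$. Conversely, suppose that $d(I,\nu)=d(J,\nu)$ for all $\nu$. Let $e_t=(-1)^{n-1}(D_I^{n-t}\cdot D_J^t)$ be the mixed multiplicities. By \eqref{classical}, $e_1=e_n$ and $e_{n-1}=e_0$. So $e_1/e_0=e_n/e_{n-1}$. By the theorem of Teissier, Rees--Sharp and Katz, the ratios $e_t/e_{t-1}$ are nondecreasing, and they are all equal only if $\overline{I^a}=\overline{J^b}$ for some $a,b\ge1$ \cite{RS,Ka}. Since $d(I^a,\nu)=a^{n-1}d(I,\nu)$, we get $a=b$, and so $\overline I=\overline J$.
\end{proof}

\subsection{Hilbert-Samuel multiplicity}

\begin{theorem}\label{HS}
Let $I$ be an ideal of finite codimension in $k[[x_1,\dots,x_n]]$. For every Newton tree of $I$,
$$e(I)=\sum_{\nu\text{ dicritical}}N_\nu d_\nu=n!\sum_{\Sigma\text{ leaf}}m\big(\Delta_\Sigma(I)\big).$$
\end{theorem}

\begin{proof}
Take $J=I$ in \eqref{key}, and use \eqref{classical}, Theorem \ref{Rees} and \eqref{vol1}.
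\end{proof}

\begin{remark}
(1) The leaves obtained by choosing $c_0=0$ at every Newton step form a refinement of the chart $x_i=y_i$ on $\br^n_{>0}$. By \eqref{vol1} and Corollary \ref{ordinary}, together they contribute the Kouchnirenko term $n!\vol(\br^n_{\ge0}\setminus\Delta(I))$. The other leaves give the exact defect in Kouchnirenko's inequality.

(2) To recover \eqref{CV}, let $n=2$, $k=\bc$ and $x_1^M\in I$. In the second Newton step, consider the roots of $F_2$ of positive value. List first their truncations with exponents at most $M$, by increasing number of terms, and then the remaining roots. On the charts of the latter, $v_{\Sigma,r}(I)$ does not depend on $r_2$, so they contribute $0$. The other charts contribute ordinary areas, by Corollary \ref{ordinary}. A sequence $\sigma_{(p_1,q_1,\mu_1)},\dots,\sigma_{(p_i,q_i,\mu_i)}$ of Newton maps in \cite{CV} corresponds to $p_1\cdots p_i$ conjugate truncations, and its monomial change of variables multiplies areas by the same number.
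\end{remark}

\medskip\noindent
{\bf Example 1 {\rm(continued)}.} Apply $\Lambda$ in the variable $r_3$ to the cubes of the functions \eqref{ex} on their cones. We obtain
$$-p\min\{\gamma,\mu\}^2\qquad\text{and}\qquad-(\mu-\gamma)^+\big(\mu+(2-\tfrac1p)\gamma\big).$$
Applying $\Lambda$ in $r_2$ and $r_1$ gives the following values of $3!\,m(\Delta_\Sigma(I))$.
$$\begin{array}{c|c|c}
&x_3=y_3&x_3=g^{1/p}+y_3\ \text{(each of $p$ leaves)}\\\hline
\mathrm{(A)}&0&0\\
\mathrm{(B)}&p^3&(q-p)(q+2p-1)\\
\mathrm{(C}_\zeta)\ \text{(each of $p$ charts)}&p(q-p)&-(2-\frac1p)(q-p)
\end{array}$$
The total is $p^3+p(q-p)\big((q+2p-1)+p-(2p-1)\big)=pq^2$. This agrees with B\'ezout's theorem.

\medskip
In view of \eqref{CV}, one would like a formula of this kind with nonnegative terms. In the following sense there is none.

\begin{prop}\label{signs}
Let $n=3$. There is no nonnegative function $m'$ on polyhedra that equals the ordinary covolume in the situation of Corollary \ref{ordinary} and satisfies $e(I)=3!\sum_\Sigma m'(\Delta_\Sigma(I))$ for all Newton trees of all ideals of finite codimension.
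\end{prop}

\begin{proof}
Let $I=(x_1^2,x_2^2,x_3-x_1)$, so that $e(I)=4$. Take the tower consisting of the variables and $x_3-x_1$. On the chart $x_1=y_1$, $x_2=y_2$, $r_2>r_1$, put $z=y_2/y_1$. Use the Newton step with the list $0,c_1,\dots,c_5,y_1$, where $c_j=y_1(1+z^j)$.

On the chart of $c_j$, put $u=y_3/(y_1z^{j-1})$ and $w=y_1/z^{j-1}$. The exponents of $z,u,w$ form a basis of $\bz^3$. Subdivide so that the cone on which $z,u,w$ have positive values is a leaf. There $I$ becomes $y_1z^{j-1}(w,z+u)$, which has ordinary covolume $1/3!$. These five leaves already contribute $5>e(I)$.
\end{proof}

\subsection{The $j$-multiplicity and the {\L}ojasiewicz exponent}

\begin{cor}
For every ideal $I$ we have $j(I)=\sum N_\nu d_\nu$. If $I$ has finite codimension, its {\L}ojasiewicz exponent $\min\{a/b\mid\mm^a\subset\overline{I^b}\}$ equals $\max N_\nu/\nu(\mm)$. In both formulas $\nu$ runs over the dicritical valuations.
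\end{cor}

\begin{proof}
The number $j(I)$ is the degree of the part of the exceptional cycle of the blow-up of $I$ that lies over $\mm$. Computed on the normalization, this degree is $\sum\nu(I)d(I,\nu)$; compare \cite{KV}. The inclusion $\mm^a\subset\overline{I^b}$ is tested by the Rees valuations of $I$. Now apply Theorem \ref{Rees}.
\end{proof}

\section{Singular version}

Let $S$ be a complete Noetherian local domain of dimension $n\ge1$ with coefficient field $k$. A system of parameters makes $S$ a finite extension of $R$, say of rank $\mu$. Let $L$ be a normal closure of $\Frac S$ over $\Frac R$, and $B$ the integral closure of $R$ in $L$. Then $B$ is a complete local domain, finite over $R$. Let $\tau_1,\dots,\tau_\mu:S\to B$ be the $R$-embeddings, each repeated as many times as the inseparable degree.

Given an ideal $I\subset S$, take the characteristic polynomials over $R$ of a system of nonzero generators. As in Proposition \ref{exist}, choose a tower for which their nonzero coefficients are $\cF_n$-monomials, and a Newton tree of this tower. By Lemma \ref{split} and the normality of $A_C$, we can refine the leaves so that each $\sigma$ extends to $B\to A_C$. Finally, replace each leaf $(C,\sigma)$ by the $\mu$ leaves $(C,\sigma\circ\tau_j)$. Newton polyhedra, dicritical valuations and their degrees are defined on $S$ as before.

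\begin{theorem}\label{singular}
With these leaves, Theorems \ref{Rees}, \ref{closure} and \ref{HS} hold for ideals of $S$.
\end{theorem}

\begin{proof}
We use intersection numbers of Cartier divisors supported over the closed point, on blow-ups of $\Spec S$ and $\Spec B$. Formulas \eqref{classical} remain valid, and the same leaves serve for all the ideals $I_N$. So it suffices to prove \eqref{key} for ideals $I,J\subset S$ of finite codimension. The remaining arguments are unchanged.

Let $D_j$ be the divisor of $\tau_j(J)B$ on a common normal blow-up. Given two effective divisors $D$ and $D'$, blow up their intersection so that it becomes a divisor $D''$. Then $D-D''$ and $D'-D''$ are disjoint. So replacing $(D,D')$ by $(D'',D+D'-D'')$ preserves the sum of the top self-intersections. It also replaces $v(D),v(D')$ by their minimum and maximum. Repeating this, we sort the $D_j$ into divisors $E_1\le\dots\le E_\mu$ with $\sum(E_j^n)=\sum(D_j^n)$.

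The divisor $E_1+\dots+E_t$ is defined by the ideal $\sum_{|U|=t}\prod_{j\in U}\tau_j(J)B$, which is stable under $\Aut(L/\Frac R)$. By \eqref{slope}, on a higher model it is a rational multiple of the divisor of $J_tB$, for some $\mm$-primary ideal $J_t\subset R$. Hence there is a homogeneous polynomial $P_J$ of degree $n$ in the $\varphi_{J_t}$ such that $P_J(v)=\sum_jv(\tau_jJ)^n$ for all valuations $v$ centred at the maximal ideal of $B$, and
$$[B:R]\deg_{K_n} P_J=\sum_j(D_j^n)=(-1)^{n-1}\mu\,[B:S]\,e(J).$$
Thus $\deg_{K_n} P_J=(-1)^{n-1}e(J)$.

Choose rational numbers $\varepsilon_t$ with $XY^{n-1}=\sum_{t=0}^n\varepsilon_t(tX+Y)^n$, and put $P=\sum_t\varepsilon_tP_{J^tI}$. Then
$$P(v)=\sum_jv(\tau_jJ)\,v(\tau_jI)^{n-1},\qquad(-1)^{n-1}\deg_{K_n} P=\sum_\nu d(I,\nu)\,\nu(J).$$
Consider an $l$-free chart, refined so that it extends to $B$. For each generator $f$ of $I$, the values of the $\tau_jf$ are given by the slopes of the Newton polygon of its characteristic polynomial. So they do not depend on $r_l$. Therefore Proposition \ref{sum} applies to $P$, and it gives \eqref{key}.
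\end{proof}

\end{document}
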